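# Cohomology rings and a sharp formality threshold for real $k$-parabolic arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Severs and White determined the additive homology of the complement of the real $k$-parabolic arrangement of a finite Coxeter group, and asked for its cohomology ring. We give a uniform integral presentation of this ring, prove that it is Koszul, and show that the complement suspends to a wedge of spheres. We then classify the formal complements. For an irreducible group of rank $n$, the complement is formal exactly when $n<k(k-1)$, or when $k=3$ and the type is $D_6$ or $E_6$. In every other case there is a nontrivial $k$-fold Massey product.

## 1. Introduction

Let $(W,S)$ be a finite Coxeter system of rank $n$, acting on $\mathbb R^n$. Fix $k\ge3$ and put
$$r=k-2,\qquad m=k-1.$$
The *$k$-parabolic arrangement* [BSW] consists of the fixed spaces of the irreducible parabolic subgroups of rank $k-1$. Let $M=M_k(W)$ be its complement. In type $A_{N-1}$, the space $M\times\mathbb R$ is the no-$k$-equal manifold of $N$ points on a line.

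### Previous results

- **Additive structure.** Severs and White [SW], extending work on the classical types [BW, BS], proved that $M$ has a minimal cell model. They showed that its homology is free and concentrated in degrees divisible by $r$, and interpreted its Betti numbers. They left the ring structure and the attaching maps open.
- **Products.** In type $A$, a presentation of the cohomology ring is due to Baryshnikov [Bar]; see Dobrinskaya and Turchin [DT]. Panov and Tril [PT] describe cochain-level products for all real diagonal arrangements.
- **Formality.** For $N$ points in the plane, Miller [Mi] showed that the no-$k$-equal manifold has no nontrivial Massey products if $N\le k(k-1)$. He conjectured that this bound is sharp, and proved this for $k=3$. González and León-Medina [GL] proved that for $k=3$ and points in $\mathbb R^d$, $d\ge2$, rational formality holds exactly when $N\le6$. Their theorem covers neither $d=1$ nor $k>3$.
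- **Fundamental groups.** The pure twin group $PT_N=\pi_1M_3(A_{N-1})$ is a right-angled Artin group for $N\le6$ [MR]. Genevois [Ge] proved that it is not even virtually such a group for $N=7$ and $N\ge11$.

### New results

Identify $S$ with the nodes of the Coxeter diagram, ignoring edge labels. Root each component at its branch node, or at an end if it is a path. Number the nodes $1,\dots,n$ so that each node is smaller than its parent.

For $I\subseteq S$, let $N[I]$ consist of $I$ and its neighbours, and put $I^\perp=S-N[I]$. A *block* is a connected set of $r$ nodes. For each block $C$ and each coset $\gamma\in W/W_{C^\perp}$, introduce a variable $y_{C,\gamma}$ of degree $r$.

**Theorem A.** *Let $W$ be any finite Coxeter group and let $k\ge3$.*

1. *$H^*(M;\mathbb Z)$ is the graded-commutative ring generated by the $y_{C,\gamma}$, subject to the following relations.*

   **(R1)** *$y_{C,\gamma}\,y_{C',\gamma'}=0$ unless $C'\subseteq C^\perp$ and $\gamma\cap\gamma'\ne\varnothing$.*

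   **(R2)** *$\sum c(C,\gamma)\,y_{C,\gamma}=0$ whenever the integers $c(C,\gamma)$ satisfy*
   $$\sum_{i=0}^{r}(-1)^i\sum_{v\in W_F}\operatorname{sgn}(v)\,c\big(F-s_i,\;wvW_{(F-s_i)^\perp}\big)=0\tag{1}$$
   *for all $w\in W$ and all connected $F=\{s_0<\dots<s_r\}$. Terms with $F-s_i$ disconnected are omitted.*

2. *For every field $\mathbb F$, the algebra $H^*(M;\mathbb F)$ has a quadratic Gröbner basis, and so is Koszul. If $k\ge4$, the Poincaré series of $H_*(\Omega M;\mathbb F)$ is $\big(\sum_j(-1)^jb_{jr}(M)\,z^{j(r-1)}\big)^{-1}$.*

3. *The suspension $\Sigma M$ is homotopy equivalent to a wedge of spheres with dimensions of the form $jr+1$.*

Call a space *formal over $\mathbb F$* if its cochain algebra is quasi-isomorphic to its cohomology as a differential graded algebra. Over $\mathbb Q$ this is equivalent to formality in Sullivan's sense [Sa]. A Massey product is *nontrivial* if it is defined and does not contain zero. Nontrivial Massey products obstruct formality.

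**Theorem B.** *Let $W$ be irreducible of rank $n$, let $k\ge3$, and let $\mathbb F$ be any field. Then $M_k(W)$ is formal over $\mathbb F$ if and only if*
$$n<k(k-1),\qquad\text{or}\qquad k=3\text{ and }W\text{ has type }D_6\text{ or }E_6.$$
*In every other case there is a nontrivial $k$-fold Massey product of classes of degree $k-2$.*

In particular, **the no-$k$-equal manifold of $N$ points on a line is formal if and only if $N\le k(k-1)$.** This proves the real-line analogue of Miller's conjecture for every $k$. We make no claim about points in $\mathbb R^d$ for $d\ge2$. For reducible $W$, the complement is the product of those of the irreducible factors, so it is formal exactly when they all are.

**Corollary C.** *For any finite Coxeter group $W$, the following are equivalent:*

1. *$\pi_1M_3(W)$ is a right-angled Artin group;*
2. *$\pi_1M_3(W)$ is $1$-formal;*
3. *the Coxeter diagram contains no path with six nodes.*

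*In particular, $PT_N$ is neither $1$-formal nor a right-angled Artin group for any $N\ge7$.*

In type $A$, Theorem A(1) is a version of Baryshnikov's presentation, and A(3) follows readily from his description. Apart from this and the cases of Corollary C cited above, these results are new to my knowledge.

## 2. A cochain model and an additive basis

We use standard facts about descents and parabolic cosets from [BB]. Write $\operatorname{Des}(w)$ for the right descent set of $w$. Thus $s\in\operatorname{Des}(w)$ if and only if $w\alpha_s<0$, where $\alpha_s$ is the simple root.

### 2.1. The cubical model

Let $K$ be the set of subsets of $S$ whose components all have at most $r$ nodes. Identify the closed fundamental chamber with $[0,\infty)^S$ using the simple roots. A point $x$ of this chamber has stabilizer $W_{J(x)}$, where $J(x)=\{s:x_s=0\}$. Hence $x\in M$ if and only if $J(x)\in K$. Put
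$$X=\{x\in[0,1]^S:\{s:x_s<1\}\in K\},\qquad U=W\cdot X.$$

For a point $x\in M$ in the chamber, define
$$\mu(x)=\min\Big(1,\ \min_F\max_{s\in F}x_s\Big)>0,$$
where $F$ ranges over connected sets of $r+1$ nodes. The map $x\mapsto(\min(1,x_s/\mu(x)))_s$ is a retraction onto $X$. The straight-line homotopy to it preserves $J(x)$. It therefore extends equivariantly to a deformation retraction of $M$ onto $U$.

Write $e_J=[0,1]^J\times\{1\}^{S-J}$. The complex $W\cdot[0,1]^S$ is the standard cubical subdivision of the $W$-permutohedron, whose faces are the balls $wW_J\cdot e_J$ [D2, Chapter 7]. The subcomplex $U$ is the union of the faces with $J\in K$. So $U$ subdivides the complex $\mathrm{Perm}_k(W)$ of [SW].

We use cubical cochains with the usual cup product, which on a cube is the tensor product of the cochain algebras of its interval factors. This algebra is naturally quasi-isomorphic to the singular cochain algebra, because the shuffle map to the standard triangulation is a map of coalgebras.

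Following [Ca], let $t_s\in C^0(X)$ be the indicator function of $x_s=1$, and let $u_s=dt_s$. Symbols with different indices graded-commute, and $u_s^2=0$. Write $u_I$ and $t_I$ for the products over $I$ in increasing order. Then $u_I=0$ if $I\notin K$.

For $T\subseteq S$, let $\mathcal C(T)\subseteq C^*(X)$ be the differential ideal of cochains vanishing on $X\cap\{x_s=0\}$ for every $s\in T$. Note that $\mathcal C(T)\mathcal C(T')\subseteq\mathcal C(T\cup T')$. Restricting to the translates of $X$ gives
$$C^*(U)=\{\phi:W\to C^*(X)\ \mid\ \phi(ws)-\phi(w)\in\mathcal C(\{s\})\text{ for all }w,s\},\tag{2}$$
with pointwise operations. In particular, if $a\in\mathcal C(T)$ and $\gamma$ is a coset of $W_{S-T}$, then $1_\gamma a\in C^*(U)$. Here $1_\gamma$ is the indicator function of $\gamma$.

The next lemma is Davis's decomposition [D1], in the form used in [DDJO].

**Lemma 1.** *Put $f_w=1_{wW_{S-\operatorname{Des}(w)}}$. As cochain complexes,*
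$$C^*(U)=\bigoplus_{w\in W}f_w\,\mathcal C(\operatorname{Des}(w)).$$

*Proof.* Consider a cell of $X$, and let $J$ be its set of identically zero coordinates. A cochain on its translates is a function on $W/W_J$. The elements $w$ with $\operatorname{Des}(w)\cap J=\varnothing$ are the minimal coset representatives. For such $w$, the function $f_w$ is $1_{wW_J}$ plus indicators of cosets with longer minimal representatives. So these $f_w$ form a basis of the functions on $W/W_J$. Now sum over the cells of $X$. ∎

### 2.2. Standard sets

Call $I\subseteq S$ *full* if all its components are blocks. Suppose $I$ is full, $x\in X$, and $0<x_s<1$ for all $s\in I$. Then $x_s=1$ on $N[I]-I$. Consequently $u_I$ is a cocycle in $\mathcal C(N[I])$.

A *lower neighbour* of a component $C$ of $I$ is a node $s<\min C$ adjacent to $C$. Its parent necessarily lies in $C$. It is *private* if it is adjacent to no other component of $I$.

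A full set $I$ is *standard in $T$* if $I\subseteq T\subseteq N[I]$ and each component of $I$ has a private lower neighbour in $T$. These sets correspond to the critical cells of [SW].

**Lemma 2.** *The cohomology of $\mathcal C(T)$ is free, with basis the classes $[u_I]$ for $I$ standard in $T$. If $I$ is full and $T\subseteq N[I]$, but $I\not\subseteq T$, then $u_I$ is a coboundary in $\mathcal C(T)$.*

*Proof.* Put $X_T=X\cap e_T$. Pushing the coordinates outside $T$ to $1$ shows that restriction to $X_T$ is a quasi-isomorphism $\mathcal C(T)\to\mathcal A(T)$. Here $\mathcal A(T)$ has basis $u_It_{T-I}$, for $I\subseteq T$ with $I\in K$. If $I\not\subseteq T$, then $u_I$ restricts to zero, which proves the second assertion. If $I$ is standard in $T$, then $u_I$ restricts to $u_It_{T-I}$.

For the first assertion, induct on $|T|$. The case $T=\varnothing$ is clear. Otherwise let $p=\min T$. The only possible neighbour of $p$ in $T$ is its parent.

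The basis elements with $I\cup\{p\}\notin K$ span a subcomplex. The quotient has the acyclic tensor factor $t_p\mapsto u_p$, so is acyclic. Moreover, $I\cup\{p\}\notin K$ exactly when $p\notin I$ and the parent of $p$ lies in a component of $I$ that is a block. The subcomplex is therefore
$$\bigoplus_C u_C\,t_{(T\cap N[C])-C}\;\mathcal A(T-N[C]),\tag{3}$$
where $C$ ranges over the blocks in $T-p$ containing the parent of $p$.

Standard sets obey the same recursion. A set $I$ standard in $T$ cannot contain $p$, since the component of $p$ would have no lower neighbour in $T$. As $p\in N[I]$, some component $C$ of $I$ contains the parent of $p$, and then $I-C$ is standard in $T-N[C]$. Conversely, adjoining such a block $C$ to a standard set in $T-N[C]$ gives a standard set in $T$, with $p$ a private lower neighbour of $C$. ∎

We record three consequences.

**(a)** The classes $[f_wu_I]$, with $I$ standard in $\operatorname{Des}(w)$, form a basis of $H^*(M;\mathbb Z)$. This recovers the additive theorem of [SW]. In particular, cohomology with any coefficients lies in degrees divisible by $r$.

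**(b)** If $I$ is standard in $T$ and has $j$ components, then $T$ contains $j$ pairwise disjoint, nonadjacent connected sets of size $k-1$. To obtain them, add a private lower neighbour to each component. Two added nodes cannot be adjacent, since their parents lie in $I$.

**(c)** If $T$ is a path with $\ell$ nodes, then $\mathcal C(T)$ and $\mathcal A(T)$ are acyclic unless $\ell\equiv0$ or $-1\pmod k$. Indeed, number $T$ along the path. Then (3) is zero for $1\le\ell\le r$. For $\ell>r$ it has one summand, which involves a path with $\max(\ell-k,0)$ nodes.

## 3. Proof of Theorem A

### 3.1. A ring of cocycles

For full $I$ and $w\in W$, put
$$y_{I,w}=1_{wW_{I^\perp}}u_I.$$
The cocycles belonging to distinct pairs $(I,wW_{I^\perp})$ are linearly independent, as one sees by evaluating them on the cells $we_I$. Let $R$ be their span, and identify the variable $y_{C,\gamma}$ with $1_\gamma u_C$.

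**Lemma 3.** *$R$ is the graded-commutative ring on the $y_{C,\gamma}$ with relations* (R1). *The map $R\to H^*(U;\mathbb Z)$ is surjective, and its kernel $L$ in degree $r$ consists of the linear forms in* (R2).

*Proof.* The relations (R1) hold, because $u_Cu_{C'}=0$ when $C$ and $C'$ meet or are adjacent.

Recall that pairwise intersecting parabolic cosets $\gamma_i$ have a common element. To see this, choose points $p_i$ such that the closed chambers containing $p_i$ are those indexed by $\gamma_i$. No reflecting hyperplane strictly separates two of the $p_i$. Hence any closed chamber containing $\sum p_i$ contains every $p_i$.

It follows that the monomials not killed by (R1) are exactly the products
$$\prod_{C\text{ a component of }I}y_{C,w}=\pm y_{I,w},$$
one for each pair $(I,wW_{I^\perp})$. This proves the first assertion.

If $\operatorname{Des}(w)\subseteq N[I]$, then $f_wu_I$ is a sum of such monomials. So surjectivity follows from (a).

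Finally, the permutohedron is contractible, and its faces outside $U$ have dimension at least $r+1$. Those of dimension $r+1$ are the faces $wW_F\cdot e_F$ with $F$ connected of size $r+1$. Their boundaries
$$\sum_i(-1)^i\sum_{v\in W_F}\operatorname{sgn}(v)\;wv\,e_{F-s_i}$$
therefore generate $H_r(U)$. The left side of (1) is the value of $\sum c(C,\gamma)y_{C,\gamma}$ on this cycle. Since the cohomology is free, a class vanishes exactly when all these values vanish. ∎

### 3.2. Straightening

When writing a monomial $y_{I,w}$, we now take $w$ minimal in $wW_{I^\perp}$. Thus $\operatorname{Des}(w)\subseteq N[I]$. Call the monomial *standard* if $I$ is standard in $\operatorname{Des}(w)$. By (a), the number of standard monomials equals the rank of $H^*(M;\mathbb Z)$.

Fix an integer $\kappa>n\max_w\ell(w)$. Give $y_{C,\gamma}$ the weight
$$\kappa\min C+\min_{w\in\gamma}\ell(w),$$
and give a monomial the sum of the weights of its factors.

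**Lemma 4.** *Modulo the ideal $(L)$, every nonstandard monomial is an integer combination of monomials of the same degree and greater weight.*

*Proof.* Let $y_{I,w}$ be nonstandard and put $T=\operatorname{Des}(w)$. Some component $C$ of $I$ either is not contained in $T$, or has no private lower neighbour in $T$. Put
$$I'=I-C,\qquad T'=T-N[I']\subseteq N[C].$$
By Lemma 2, we have $[u_C]=\sum n_{C'}[u_{C'}]$ in the cohomology of $\mathcal C(T')$, where $C'$ runs over the blocks standard in $T'$.

If $C\not\subseteq T$, all the $n_{C'}$ vanish. Otherwise $T'-C$ consists of private neighbours of $C$, none of them lower, so $\min T'=\min C$. A set standard in $T'$ omits $\min T'$. Thus every $C'$ that occurs has $\min C'>\min C$.

The element $1_{wW_{S-T'}}(u_C-\sum n_{C'}u_{C'})$ of $R$ is a coboundary, so it lies in $L$. Multiplying it by $1_{wW_{(I')^\perp}}u_{I'}$ gives
$$1_{wW_J}\Big(u_C-\sum n_{C'}u_{C'}\Big)u_{I'}\in(L),\qquad J=(I')^\perp-T'.$$

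Expand this element in monomials. Those involving some $C'$ have greater weight than $y_{I,w}$, by the choice of $\kappa$. The others correspond to the cosets $wvW_{I^\perp}$ with $v\in W_J$, and $y_{I,w}$ occurs among them with coefficient $\pm1$.

Since $J\cap\operatorname{Des}(w)=\varnothing$, we have $w\le wv$ in Bruhat order. Passing to minimal coset representatives preserves this order [BB, Proposition 2.5.1]. So replacing $w$ by $wv$ strictly increases the weight of every factor that it changes. Hence all terms other than $y_{I,w}$ have greater weight. ∎

There are finitely many monomials in $R$, so Lemma 4 shows that the standard ones span $R/(L)$. This group surjects onto $H^*(M;\mathbb Z)$, which is free of rank equal to their number. The surjection is therefore an isomorphism. This proves Theorem A(1), and shows that the standard monomials form a basis.

### 3.3. Koszulness

**Lemma 5.** *Every nonstandard monomial $y_{I,w}$ has a nonstandard divisor with at most two factors.*

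*Proof.* Let $I'$ be a union of components of $I$. The corresponding divisor is $y_{I',w'}$, where $w=w'v$, $v\in W_{(I')^\perp}$, and lengths add. Whenever $v\alpha_s=\alpha_s$, we have
$$s\in\operatorname{Des}(w)\iff s\in\operatorname{Des}(w').\tag{4}$$
This applies in particular to every $s\in I'$.

We may assume that every single factor is standard. Then every component of $I$ has a lower neighbour, and $I\subseteq\operatorname{Des}(w)$ by (4). So some component $C$ has no private lower neighbour in $\operatorname{Des}(w)$.

Deleting the root from the tree containing $C$ leaves paths, which we call *arms*. By the classification of finite Coxeter diagrams, at most one arm has more than two nodes. Every lower neighbour of $C$ lies on an arm. Since $C$ is connected, there is at most one on each arm.

Suppose a component of $I$ lies below a lower neighbour $s$ of $C$. Then the arm of $s$ contains $s$, that component, and a lower neighbour of that component. So the arm has at least three nodes, and this happens for at most one $s$. If it happens, let $C'$ be the highest component of $I$ below that $s$, and put $I'=C\cup C'$. Otherwise put $I'=C$.

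Now let $s$ be any lower neighbour of $C$ that is private in $I'$. By the choice of $C'$, it is also private in $I$. Hence $s\notin\operatorname{Des}(w)$.

If $s$ has a child in $(I')^\perp$, let $Z$ be the component of $(I')^\perp$ containing that child. Otherwise let $Z=\varnothing$. Again by the choice of $C'$, we have $Z\subseteq I^\perp$.

Factor $v$ over the components of $(I')^\perp$. A descent of its $W_Z$-factor would be a descent of $w$ in $I^\perp$, and there are none. So this factor is trivial. The remaining factors involve neither $s$ nor its neighbours, so they fix $\alpha_s$. By (4), $s\notin\operatorname{Des}(w')$.

Thus $C$, as a component of $I'$, has no private lower neighbour in $\operatorname{Des}(w')$. So $y_{I',w'}$ is nonstandard. ∎

Write $H=H^*(M;\mathbb F)$ as $\Lambda/\mathfrak a$. Here $\Lambda$ is the polynomial algebra on the $y_{C,\gamma}$ if $r$ is even, and the exterior algebra on them if $r$ is odd. Choose a monomial order in which, within each degree, monomials of smaller weight are larger.

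The initial ideal of $\mathfrak a$ contains the monomials killed by (R1). By Lemma 4 it also contains the nonstandard monomials. By counting dimensions, it contains no others. Lemma 5 shows that it is generated by monomials with at most two factors. Eliminating the nonstandard variables leaves a quadratic Gröbner basis. Hence $H$ is Koszul [PP, Chapter 4].

Suppose $k\ge4$. Then $M$ is simply connected, since the removed subspaces have codimension at least three. By Koszulness, the $E_2$-term $\operatorname{Tor}^H(\mathbb F,\mathbb F)$ of the Eilenberg–Moore spectral sequence for $\Omega M$ lies in the bidegrees $(-q,qr)$. A differential of bidegree $(j,1-j)$ cannot join two of these, because $1-j\ne-jr$. So the spectral sequence collapses, and the Hilbert series identity for Koszul algebras gives the stated series. This proves Theorem A(2).

### 3.4. The suspension

Given a nonempty full set $I$ and a coset $\gamma$ of $W_{I^\perp}$, define
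$$U\longrightarrow[0,1]^I/\partial[0,1]^I,\qquad wx\longmapsto\begin{cases}(x_s)_{s\in I}&\text{if }w\in\gamma,\\ *&\text{otherwise.}\end{cases}$$
This is well defined and continuous, because $J(x)\subseteq I^\perp$ whenever $(x_s)_{s\in I}$ is an interior point. It pulls the fundamental class back to $[1_\gamma u_I]$.

Add the suspensions of these maps over the standard monomials of positive degree. The result is a map from $\Sigma U$ to a wedge of spheres that induces an isomorphism on integral cohomology. Both spaces are simply connected finite complexes, so the map is a homotopy equivalence. This completes the proof of Theorem A. ∎

## 4. A nontrivial $k$-fold Massey product

**Proposition 6.** *If the Coxeter diagram contains a path with $k(k-1)$ nodes, then, over every field, $M$ has a nontrivial $k$-fold Massey product of classes of degree $r$.*

We first compute a Massey product in an algebra of words, and then transport it to $U$. The use of cochains with disjoint index sets is modelled on constructions for moment-angle complexes [Bas, DS, GrL].

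Put $\bar a=(-1)^{1+\deg a}a$. A *defining system* for $\langle\theta_1,\dots,\theta_k\rangle$ consists of cochains $a_{ij}$, for $1\le i\le j\le k$ and $(i,j)\ne(1,k)$, such that
$$[a_{ii}]=\theta_i,\qquad da_{ij}=\sum_{l=i}^{j-1}\bar a_{il}\,a_{l+1,j}.$$
Its *value* is the class of $\sum_{l=1}^{k-1}\bar a_{1l}a_{l+1,k}$. Each of these sums is automatically a cocycle once the equations for shorter intervals hold [Kr, Ma].

### 4.1. A computation with words

Let
$$\mathcal A=\mathbb Z\langle t,u\rangle/(u^{r+1}),\qquad\deg t=0,\quad\deg u=1,\quad dt=u,\quad du=0.$$
Let $\mathcal A_\ell$ be the span of the words of length $\ell$. This is the complex $\mathcal A(T)$ for a path $T$ with $\ell$ nodes. By (c), it is acyclic unless $\ell\equiv0$ or $-1\pmod k$.

**Lemma 7.** *There are elements $c_j\in\mathcal A_{jm}$ of degree $jr-j+1$, for $1\le j<k$, with the following properties. Put $g_j=\sum_{i=1}^{j-1}\bar c_ic_{j-i}$. Then $dc_j=g_j$ for $j<k$, and $g_k$ is not a coboundary over any field.*

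*Proof.* **Construction.** Start with the cocycle $c_1=u^rt$. For $j\ge2$ we choose $c_j$ in $\mathcal A_{jm-k}\,tu^rt$. Inductively, $g_j$ is a cocycle in this subcomplex, which is isomorphic to $\mathcal A_{jm-k}$. Since $jm-k\equiv-j\pmod k$, the subcomplex is acyclic for $2\le j<k$. So $c_j$ exists. Every word in $c_j$ ends in $t$ and has exactly $2j-1$ letters $t$.

**A linear functional.** Number the letters $t$ of a nonzero word $\omega$ from left to right. Put $\sigma_a=1$ if the two runs of letters $u$ adjacent to the $a$th $t$ have total length at least $r$, and put $\sigma_a=0$ otherwise. Runs may be empty. Thus $\sigma_a=1$ exactly when replacing this $t$ by $u$ gives zero.

Let $\epsilon(\omega)$ be the product of $(-1)^{p-1}$ over the positions $p$ occupied by $u$. Define $\lambda:\mathcal A\to\mathbb Z$ by
$$\lambda(\omega)=\epsilon(\omega)\prod_{a\text{ even}}\sigma_a.$$
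We claim that if $\omega$ has $2j-1$ letters $t$, then
$$\lambda(d\omega)=\epsilon(\omega)\big(\sigma_2\sigma_4\cdots\sigma_{2j-2}-\sigma_1\sigma_3\cdots\sigma_{2j-1}\big).\tag{5}$$

In $\lambda(d\omega)$, the term that replaces the $a$th $t$ has sign $(-1)^{a-1}\epsilon(\omega)$. We omit the common factor $\epsilon(\omega)$. The term $a=1$ contributes
$$(1-\sigma_1)\,\sigma_3\sigma_5\cdots\sigma_{2j-1}.$$
For $1\le b<j$, the terms $a=2b$ and $a=2b+1$ together contribute
$$\rho_b\big[(1-\sigma_{2b+1})-(1-\sigma_{2b})\big]\,(\sigma_2\sigma_4\cdots\sigma_{2b-2})(\sigma_{2b+3}\sigma_{2b+5}\cdots\sigma_{2j-1}).$$
Here $\rho_b$ is $1$ if the three runs adjacent to these two letters have total length at least $r-1$, and is $0$ otherwise. If either $\sigma_{2b}$ or $\sigma_{2b+1}$ is $1$, then so is $\rho_b$. Hence the first two factors multiply to $\sigma_{2b}-\sigma_{2b+1}$. The sum of all contributions now telescopes to (5).

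If $q$ indices of the same parity have $\sigma_a=1$, then $\deg\omega\ge qr$, because the runs involved are disjoint. For $j\ge2$ we have $\deg c_j<jr$. Therefore
$$\sigma_1\sigma_3\cdots\sigma_{2j-1}=0\quad\text{on every word of }c_j\qquad(2\le j<k).\tag{6}$$
By (5) and (6), $\lambda(g_j)=\lambda(c_j)$ for $2\le j<k$.

**Evaluation.** Consider a word of $c_ic_{j-i}$. Its first factor ends in $t$ and has an odd number of letters $t$. So the odd-numbered letters $t$ of the second factor become even-numbered, with their adjacent runs unchanged. By (6), $\lambda(c_ic_{j-i})=0$ when $j-i\ge2$.

Appending $c_1=u^rt$ to a word of $c_{j-1}$ adds one even-numbered $t$, for which $\sigma=1$. It leaves the earlier even-numbered $\sigma_a$ unchanged. It multiplies $\epsilon$ by a sign that depends only on $j$ and $r$. Thus
$$\lambda(g_j)=\pm\lambda(c_{j-1})\qquad(2\le j\le k).$$
Since $\lambda(c_1)=\pm1$, induction gives $\lambda(g_k)=\pm1$.

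Finally, $g_k$ has length $km$ and degree $(k-1)r$. A word $\omega$ of length $km$ and degree $(k-1)r-1$ has $2k-1$ letters $t$. Both products in (5) then vanish by the degree bound above, so $\lambda(d\omega)=0$. Hence $g_k$ is not a coboundary over any field. ∎

### 4.2. The indeterminacy

**Lemma 8.** *Let $\theta_1,\dots,\theta_k\in H^r(U;\mathbb F)$. The values of any two defining systems differ by an element of $\theta_1H^*(U;\mathbb F)+H^*(U;\mathbb F)\theta_k$.*

*Proof.* We use the standard gauge change of a defining system; compare [Kr, proof of Theorem 3]. Suppose $a_{pq}$ is changed by a coboundary $db$. Add $\pm a_{i,p-1}b$ to $a_{iq}$ for $i<p$, and add $\pm b\,a_{q+1,j}$ to $a_{pj}$ for $j>q$. With the appropriate signs, this gives a defining system with the same value. Apart from $a_{pq}$, only entries indexed by longer intervals change.

An entry indexed by an interval of size $l$ has degree $lr-l+1$. For $2\le l\le r$, this degree is not divisible by $r$, so the cohomology there vanishes by (a).

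If two systems agree on all intervals of size less than $l$, their entries of size $l$ differ by cocycles. These cocycles are coboundaries for $l=1$ by definition, and for $2\le l\le r$ by the vanishing just noted. Successive gauge changes therefore make the systems agree on all intervals of size at most $r=k-2$.

The two remaining entries, $a_{1,k-1}$ and $a_{2,k}$, then differ by cocycles. This gives the assertion. ∎

### 4.3. Proof of Proposition 6

Divide the given path $P$ into consecutive intervals $P_1,\dots,P_k$, each with $m$ nodes. Write $P_{ij}=P_i\cup\dots\cup P_j$.

For an interval $T$ of $P$ and an element $c\in\mathcal A_{|T|}$, define $c[T]\in\mathcal C(T)$ by indexing the letters of each word by the successive nodes of $T$. This is well defined, because a product of $r+1$ consecutive $u_s$ vanishes. It commutes with $d$, and it turns concatenation into multiplication.

Using Lemma 7, put
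$$a_{ij}=1_{W_{S-P_{ij}}}\;c_{j-i+1}[P_{ij}]\in C^*(U).$$
Since $W_J\cap W_{J'}=W_{J\cap J'}$, this is a defining system for the classes $\theta_i=[a_{ii}]$. Its value is represented by $1_{W_{S-P}}\,g_k[P]$.

The subcomplex $W_P\cdot X_P$ is the cubical model for $W_P$. Our defining system restricts to the corresponding system there. By naturality, it suffices to prove nontriviality when $S=P$. In that case $\mathcal C(S)=\mathcal A_{km}$.

By (2), there is a cochain map
$$\Theta:C^*(U)\longrightarrow\mathcal C(S),\qquad\Theta(\phi)=\sum_{w\in W}\operatorname{sgn}(w)\,\phi(w).$$
It sends our representative $1_{\{1\}}\,g_k[S]$ to $g_k$, whose class is nonzero by Lemma 7.

We show that $\Theta$ kills the indeterminacy. For any cocycle $\phi$,
$$\Theta(a_{11}\phi)=c_1[P_1]\cdot\sum_{w\in W_{S-P_1}}\operatorname{sgn}(w)\,\phi(w).$$
By (2), the sum on the right is a cocycle in $\mathcal C(S-P_1)$. The path $S-P_1$ has $(k-1)^2\equiv1\pmod k$ nodes. Since $k\ge3$, this complex is acyclic by (c). So the sum equals $db$ for some $b\in\mathcal C(S-P_1)$. Consequently
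$$\Theta(a_{11}\phi)=\pm d\big(c_1[P_1]\,b\big)$$
is a coboundary in $\mathcal C(S)$. The same argument, using $S-P_k$, applies to $\Theta(\phi\,a_{kk})$.

By Lemma 8, $\Theta$ maps every element of $\langle\theta_1,\dots,\theta_k\rangle$ to $[g_k]\ne0$. So this Massey product does not contain zero. ∎

## 5. The formal cases

### 5.1. The case $k=3$

**Proposition 9.** *If the diagram contains no path with six nodes, then $M_3(W)$ is homotopy equivalent to a subcomplex of a torus with its product cell structure. In particular, it is formal over every field, and its fundamental group is a right-angled Artin group.*

*Proof.* Subcomplexes of tori are closed under finite products and wedges. We induct on the rank, starting with a point in rank zero, and may assume that $W$ is irreducible.

The diagram is then a tree of diameter at most four. So it has a node $z$ within distance two of every node. The set $J=\{z\}\cup z^\perp$ contains no edges, and
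$$X=X_{S-z}\cup e_J.$$
The space $W\cdot X_{S-z}$ is a disjoint union of copies of the model for $W_{S-z}$. The space $W\cdot e_J$ is a disjoint union of cubes $wW_J\cdot e_J\cong[-1,1]^J$. Each cube meets the former space in exactly two opposite facets.

Up to homotopy, attaching such a cube amounts to attaching an arc. Since $U$ is connected, it is homotopy equivalent to a wedge of circles and copies of $M_3(W_{S-z})$. This completes the induction.

A subcomplex of a torus has a cubical cochain algebra with zero differential, so it is formal. Its $2$-skeleton gives a right-angled Artin presentation of its fundamental group. ∎

The irreducible diagrams containing a path with six nodes are $A_n$ and $B_n$ for $n\ge6$, $D_n$ for $n\ge7$, $E_7$ and $E_8$. Thus Propositions 6 and 9 prove Theorem B for $k=3$.

*Proof of Corollary C.* Proposition 9 gives (3)⇒(1). Every right-angled Artin group is the fundamental group of a subcomplex of a torus, which gives (1)⇒(2).

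Suppose (3) fails, and put $\pi=\pi_1M$. Proposition 6 gives a nontrivial triple Massey product of classes in $H^1(M;\mathbb Q)$. The map $H^i(\pi;\mathbb Q)\to H^i(M;\mathbb Q)$ is bijective for $i=1$ and injective for $i=2$. So the same Massey product is defined for $\pi$, and it is nontrivial by naturality. This obstructs $1$-formality. ∎

### 5.2. The case $k\ge4$

**Lemma 10.** *Let $Y\to M$ be a map from a possibly empty or disconnected space $Y$. Suppose that $Y$ is formal over $\mathbb F$, with cohomology in degrees divisible by $r$. Suppose also that $H^*(M;\mathbb F)\to H^*(Y;\mathbb F)$ is surjective in degrees at least $r^2$ and injective in degrees at least $r(r+1)$. Then $M$ is formal over $\mathbb F$.*

*Proof.* By Kadeishvili's theorem [Ka], $\widetilde H=H^*(M,\mathrm{pt};\mathbb F)$ carries a minimal $A_\infty$-structure $(\mu_j)$ equivalent to the algebra $C^*(M,\mathrm{pt};\mathbb F)$. Since $Y$ is formal, the given map yields an $A_\infty$-morphism
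$$G=(G_j):\widetilde H\longrightarrow H^*(Y;\mathbb F).$$
Here the target has no higher operations, and $G_1$ is the induced map on cohomology.

The component $G_j$ has degree $1-j$. If $j\ge2$ and $G_j\ne0$, then $r$ divides $j-1$, so $j\ge r+1$. Its values therefore have degree at least $jr+1-j\ge r^2$. By surjectivity, we can write $G_j=G_1\Phi_j$ with $\Phi_j:\widetilde H^{\otimes j}\to\widetilde H$.

Together with $\Phi_1=\mathrm{id}$, these maps define an automorphism $\Phi$ of the bar coalgebra. Transporting the bar differential along $\Phi$ gives an isomorphic minimal $A_\infty$-structure $(\mu'_j)$ with $\mu'_2=\mu_2$. The morphism $G\Phi^{-1}$ is strict, with only component $G_1$. Hence
$$G_1\mu'_j=0\qquad(j\ge3).$$

The operation $\mu'_j$ has degree $2-j$. If $j\ge3$ and $\mu'_j\ne0$, then $r$ divides $j-2$, so $j\ge r+2$. Its values then have degree at least $jr+2-j\ge r(r+1)$, where $G_1$ is injective. Thus all higher operations $\mu'_j$ vanish. So $C^*(M,\mathrm{pt};\mathbb F)$ is formal, and adjoining the unit proves the lemma. ∎

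Taking $Y=\varnothing$ shows that $M$ is formal whenever its cohomology vanishes in degrees at least $r(r+1)=mr$.

**Proposition 11.** *If the diagram is a path with $n<k(k-1)$ nodes, then $M$ is formal over every field.*

*Proof.* By (b), $H^{jr}(M)\ne0$ implies $jk-1\le n$. If $n<km-1$, the preceding observation applies. So assume $n=km-1$. The cohomology then vanishes above degree $mr$.

Put
$$Q_i=\{(i-1)k+1,\dots,ik-1\}\quad(1\le i\le m),\qquad Q=\bigcup_iQ_i,\qquad Y=W\cdot X_Q\subseteq U.$$
Each $W_{Q_i}\cdot X_{Q_i}$ is the boundary of a permutohedron of dimension $r+1$. So $Y$ is a disjoint union of copies of $(S^r)^m$, indexed by $W/W_Q$. In particular, $Y$ is formal.

*Surjectivity.* For $1\le j\le m+1$, consider the full set
$$I_j=\bigcup_{i<j}(Q_i-\min Q_i)\ \cup\ \bigcup_{i>j}(Q_i-\max Q_i).$$
We have $I_j^\perp=Q_j$ for $j\le m$, and $I_{m+1}^\perp=\varnothing$. Hence the cocycle $1_{wW_{I_j^\perp}}u_{I_j}$ vanishes on every component of $Y$ except the one indexed by $wW_Q$.

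On that component it is a cross product. Its factor on each sphere with index $i\ne j$ is dual to a single top cell. If $j\le m$, its factor on the $j$th sphere is the constant $1$. As $w$ and $j$ vary, these classes span $H^*(Y)$ in degrees $(m-1)r=r^2$ and $mr$.

*Injectivity.* Suppose that $I$ is standard in $\operatorname{Des}(w)$ and has $m$ components. The $m$ connected sets supplied by (b) must be $Q_1,\dots,Q_m$. Hence $I=I_{m+1}$ and $Q\subseteq\operatorname{Des}(w)$.

Exactly one element of each coset of $W_Q$ has all of $Q$ among its descents. By (a),
$$\dim H^{mr}(M;\mathbb F)\le|W/W_Q|=\dim H^{mr}(Y;\mathbb F).$$
So the surjection in degree $mr$ is injective, and Lemma 10 applies. ∎

*Proof of Theorem B for $k\ge4$.* Propositions 6 and 11 settle types $A_n$ and $B_n$.

For $k\ge4$, the arrangements of types $D_n$ and $B_n$ coincide, as noted in [SW]. Both consist of the subspaces
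$$\pm x_{i_1}=\dots=\pm x_{i_k}\qquad\text{and}\qquad x_{i_1}=\dots=x_{i_{k-1}}=0$$
in the usual Euclidean coordinates. This settles type $D_n$.

Every remaining irreducible type has $n\le8<k(k-1)$. By (b), $H^{jr}(M)\ne0$ implies $j(k-1)\le8$, so $j\le2<m$. Thus $M$ is formal by Lemma 10 with $Y=\varnothing$. ∎
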